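\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}

\title[Products of aspiral subgroups]{Separability of products of aspiral subgroups in $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Liu and Sun, a finitely generated subgroup of a non-geometric $3$-manifold group is separable exactly when it is aspiral. We show that any finite product of aspiral subgroups is separable, provided that at most one factor is a nontrivial free product. In particular, closed essentially immersed subsurfaces of a closed orientable aspherical $3$-manifold are aspiral if and only if all products of conjugates of their fundamental groups are separable. The proof introduces a spirality character for pairs of subgroups. The statement fails if two factors are allowed to be free.
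\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mutual position of several immersed subsurfaces in the finite covers of a $3$-manifold. An \emph{essentially immersed subsurface} will mean a $\pi_1$-injective immersion of a closed connected surface with infinite fundamental group. A subset of a group is \emph{separable} if it is closed in the profinite topology. We call a $3$-manifold \emph{non-geometric} if it is compact, connected, orientable and irreducible, has empty or toral boundary and a nontrivial JSJ decomposition, and is not a Sol manifold.

The case of a single subsurface $S$ is well understood. Rubinstein and Wang \cite{RW} discovered that $S$ need not be virtually embedded, and Przytycki and Wise \cite{PW2} proved that it is so exactly when $\pi_1(S)$ is separable. Liu \cite[Theorem 1.1]{Liu} identified the obstruction as the spirality character of the almost fiber part: $S$ is virtually embedded if and only if it is aspiral, if and only if it is virtually a leaf of a taut foliation. Sun \cite{Sun1} extended the character, and its equivalence with separability, to all finitely generated subgroups.

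For a collection $S_1,\dots,S_m$ of subsurfaces of $M$ there is more to ask. Define the \emph{crossing graph} of a covering space of $M$ to have a vertex for each elevation of each $S_i$, with two vertices adjacent when the images of the elevations meet. Separability of the groups $\pi_1(S_i)$ says that distinct elevations to the universal cover remain distinct in some finite cover. Whether disjoint elevations remain disjoint is a question about double cosets, and larger distances in the crossing graph lead to longer products. Our main theorem says that no further obstruction appears.

\begin{theorem}\label{main}
Let $S_1,\dots,S_m$ be essentially immersed subsurfaces of an orientable closed aspherical $3$-manifold $M$. The following are equivalent:
\begin{enumerate}
\item every $S_i$ is aspiral in the almost fiber part;
\item every $S_i$ is virtually embedded;
\item every finite product of conjugates of $\pi_1(S_1),\dots,\pi_1(S_m)$, in any order and with repetitions allowed, is separable in $\pi_1(M)$;
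\item for every $r\ge0$, any two vertices at distance greater than $r$ in the crossing graph of the universal cover project to vertices at distance greater than $r$ in the crossing graph of some finite regular cover.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is Liu's theorem, which corresponds to one factor in (3) and to $r=0$ in (4). The stronger conclusions come from a product theorem for subgroups, whose one-factor case is Sun's criterion.

\begin{theorem}\label{products}
Let $M$ be a non-geometric $3$-manifold, and let $H_1,\dots,H_n$ be finitely generated aspiral subgroups of $\pi_1(M)$. Suppose that each $H_i$, with at most one exception, is freely indecomposable or is conjugate into the group of a JSJ piece. Then $H_1H_2\cdots H_n$ is separable in $\pi_1(M)$.
\end{theorem}

Infinite cyclic groups count as freely indecomposable. The theorem is deduced from a more general criterion, Theorem \ref{criterion}, which asks for the vanishing of a new spirality character attached to each \emph{pair} of factors. As usual, separability has an algorithmic consequence.

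\begin{corollary}\label{decide}
Membership in the products of Theorem \ref{products} is decidable.
\end{corollary}

Two exceptional factors cannot be allowed in Theorem \ref{products}.

\begin{proposition}\label{example}
There is a closed graph manifold whose fundamental group contains separable free subgroups $H,K$ of rank four and an element $b$ of infinite order with $HK\cap\langle b\rangle=\{b^t:t\geq0\}$. In particular, $HK$ is not separable.
\end{proposition}

The example uses a mechanism that appears in recent work of Kazachkov \cite{Kaz}. He encodes pairs of arithmetic progressions in double cosets of the right-angled Artin group of the path on four vertices, which is a graph manifold group, and proves that membership in double cosets is undecidable there. We include a small instance in order to verify that both factors can be separable.

The model for Theorem \ref{products} is the theorem of Ribes and Zalesskii \cite{RZ} that products of finitely generated subgroups of a free group are separable. The same is known for Kleinian groups, by Minasyan and Mineh \cite{MM}, and for Seifert manifolds with hyperbolic base, by Mineh \cite{Mineh}. It is false for the Heisenberg group \cite{LW}. Non-geometric $3$-manifold groups are not even subgroup separable. For them, the closest earlier result is due to Przytycki and Wise \cite[Theorem 1.2]{PW1}, who separate the double coset of two crossing embedded surfaces in a graph manifold. There are also product theorems for relatively quasiconvex subgroups \cite[Theorem 1.8]{MM} and for convex-cocompact subgroups of special groups \cite{Sh}. Aspiral surface subgroups, however, can be quadratically or exponentially distorted \cite{NS}, and closed graph manifolds need not be virtually special.

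We use the theorems of Liu and Sun, and the product theorems for free groups and for geometric pieces, as input. We also borrow the fiber product of Stallings \cite{St}, the approximation of the JSJ splitting by graphs of finite groups (cf.\ \cite{WZ}), and the application of Parikh's theorem to rational subsets (cf.\ \cite{LS}). The new point is the control of long cancellations between two factors. Such a cancellation transports a translation parameter from one JSJ torus to the next, much like the partial dilatations of \cite{Liu}. When the pair is aspiral, the transport is isometric, and it is then detected by finite quotients.

Section \ref{Sec-prelim} collects background. Section \ref{Sec-local} treats products inside a JSJ piece. In Sections \ref{Sec-pair} and \ref{Sec-conn}, we define the spirality character of a pair and study the fiber product of an aspiral pair. Theorems \ref{main} and \ref{products} and Corollary \ref{decide} are proved in Section \ref{Sec-proof}, and Proposition \ref{example} in Section \ref{Sec-example}. Section \ref{Sec-concl} lists some questions.

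\section{Preliminaries}\label{Sec-prelim}

This section fixes notation and states the results that we quote. General facts about $3$-manifold groups can be found in \cite{AFW}.

\subsection{Separability}\label{Subsec-sep}
Let $G$ be a residually finite group. We write $\ov Z$ for the closure of $Z\subset G$ in the profinite completion $\widehat G$, so $Z$ is separable if and only if $\ov Z\cap G=Z$. Note that $\ov{ZZ'}=\ov Z\,\ov{Z'}$. The letters $N,N'$ always denote finite-index normal subgroups of $G$. A statement holds \emph{for small $N$} if it holds for all $N$ contained in a fixed one.

If $G'$ is normal of finite index in $G$, then a product of subgroups $H_1\cdots H_n$ is a finite union of translates of products $H_1'\cdots H_n'$, where $H_i'$ is conjugate in $G$ to $H_i\cap G'$. To prove separability we may therefore replace $G$ by $G'$ and the $H_i$ by the $H_i'$. This preserves separability of the factors. For finitely generated torsion-free factors it also preserves free indecomposability, which by Stallings' theorem means being cyclic or one-ended.

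\begin{theorem}\label{known}
Every finite product of finitely generated subgroups is separable in each of the following groups: finitely generated virtually free groups \cite{RZ}; direct products of a finitely generated free group with $\Z$ \cite{You}; finitely generated Kleinian groups \cite[Theorem 2.2]{MM}; and fundamental groups of Seifert manifolds with hyperbolic base \cite{Mineh}.
\end{theorem}

\subsection{The JSJ tree}\label{Subsec-JSJ}
From here through Subsection \ref{Subsec-polygon}, $M$ is non-geometric, $G=\pi_1(M)$, and $T$ is the Bass--Serre tree of the JSJ decomposition. A \emph{cell} is a vertex or an oriented edge. An edge $x$ runs from $x^-$ to $x^+$ and has reverse $\check x$. For a vertex, $v^\pm=v$. For a subgroup $H$ and cells $x,y$, put
$$H(x,y)=\{h\in H: hy=x\},\qquad H_x=H(x,x).$$

After passing to a finite cover, we assume that each JSJ piece is hyperbolic, or is the product of a circle with an orientable surface of negative Euler characteristic. Accordingly a vertex $v$ is \emph{hyperbolic}, and $G_v$ is a torsion-free nonuniform lattice of $\mathbf H^3$, or $v$ is \emph{Seifert}, and $G_v=\Gamma\times\Z$ with $\Gamma$ such a lattice of $\mathbf H^2$. The groups of distinct edges at $v$ are distinct maximal parabolic subgroups, or their preimages in the Seifert case. The centers of two adjacent Seifert vertex groups are linearly independent in the edge group $\Z^2$.

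A finitely generated normal subgroup of a hyperbolic vertex group with quotient $\Z$ will be called a \emph{fiber subgroup}. It is the group of a fiber surface, and it meets each incident edge group in an infinite cyclic group. By tameness and the covering theorem, a finitely generated subgroup of a hyperbolic vertex group is geometrically finite, or contains with finite index a fiber subgroup of a finite cover of the piece. We call a finitely generated subgroup of $G_v$ \emph{standard} if $v$ is Seifert, or the subgroup is geometrically finite, or it is a fiber subgroup.

\subsection{Aspiral subgroups}
Sun associates to a finitely generated $H\leq G$ an almost fibered surface, whose dual graph is a finite subgraph of $H\backslash T$ all of whose edge groups are infinite cyclic. The generalized spirality character of $H$ factors through the first homology of this graph \cite[Theorem 3.2]{Sun2}, and $H$ is \emph{aspiral} if the character is trivial. Subgroups of finite index are regarded as aspiral. We need only the following statement.

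\begin{theorem}[Sun \cite{Sun1}]\label{Sun}
Let $H\leq G$ be finitely generated.
\begin{enumerate}
\item $H$ is separable if and only if it is aspiral.
\item If $H$ is aspiral, then $HG_x$ is separable for every cell $x$ of $T$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.3]{Sun1}. Part (2) is what the construction in \cite[Section 6]{Sun1} provides; see the summary following Theorem 1.3 there. Namely, a large connected compact subset $C$ of the cover corresponding to $H$ is embedded in a finite semicover of $M$ which has the same dual graph as $C$. That semicover embeds in a finite cover of $M$ by \cite[Lemma 6.2]{Liu}. Hence two cells of $T$ in distinct $H$-orbits lie in distinct orbits of some finite-index subgroup containing $H$, which is (2). Note that (2) for $H$ follows from (2) for any finite-index subgroup of $H$, so a preliminary passage to finite covers does not affect it.

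By (1), finitely generated subgroups of vertex groups are separable \cite[Lemma 3.3]{Sun2}. Thus vertex and edge groups are closed in $G$ and inherit their full profinite topology.

\begin{lemma}\label{efficient}
Let $H\leq G$ be finitely generated and separable, let $x,y$ be cells, and let $N'$ be given. For small $N$,
$$H\cap N\,G(x,y)\ \subset\ N'\,H(x,y).$$
\end{lemma}

\begin{proof}
The subgroup $H'=H\cap N'$ is separable, so $H'G(x,y)$ is separable by Theorem \ref{Sun}. Write $H$ as a finite union of cosets $H'h_i$. Take $N$ so small that $h_i\in NH'G(x,y)$ implies $h_i\in H'G(x,y)$ for each $i$. If $h\in H'h_i$ lies in $NG(x,y)$, we get $h\in H'G(x,y)$. Since $h\in H$, this means $h\in H'H(x,y)$.
\end{proof}

\begin{definition}
A \emph{supported subgroup} $(H,U)$ is a finitely generated separable subgroup $H\leq G$, with every vertex group $H_v$ standard, together with a nonempty $H$-invariant subtree $U\subset T$ such that $H\backslash U$ is finite.
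\end{definition}

Any finitely generated $H$ fixes a vertex or has a cocompact minimal subtree. Its vertex groups are finitely generated, because its edge groups are. They can be made standard as follows. Vertex groups outside the subtree fix an edge, so only finitely many $H$-orbits of vertices $v$ have $H_v$ geometrically infinite. For a representative $v$, choose $V_0\leq G_v$ of finite index such that $H_v\cap V_0$ is normal in $V_0$ with quotient $\Z$. Choose $G'$ normal of finite index in $G$ with $G'\cap G_v\leq V_0$ for all these representatives. Then every $G$-conjugate of $H\cap G'$ has standard vertex groups in $G'$. This can be done for finitely many subgroups at once.

\subsection{Affine sets}
Consider a finite disjoint union $E$ of torsors over finitely generated abelian groups, with its profinite completion $\widehat E$. A subset of $E$ is \emph{affine} if it is a finite union of cosets of subgroups. Affine sets are closed in $E$. They are preserved by finite unions and intersections, and by images and preimages under affine maps. Profinite completion is exact on finitely generated abelian groups, so all these operations commute with taking closures in the completions. The same then holds for composing affine relations, and for taking the image $R(Z)$ of an affine set under an affine relation.

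For edges $x,y$ in the same $G$-orbit, $G(x,y)$ is a torsor over $G_x$. Its completion is its closure in $\widehat G$.

\section{Products in a JSJ piece}\label{Sec-local}

Here we describe how a product of subgroups of one vertex group meets an edge group. For vertices $v,w$, a \emph{local product in $G(v,w)$} is a finite union of sets $A_1\cdots A_rg$, where the $A_i$ are standard subgroups of $G_v$ and $g\in G(v,w)$. Local products in $G(v,v')$ and $G(v',v'')$ multiply to a local product in $G(v,v'')$, and inverses of local products are local products. The sets $H(v,w)$, for a supported subgroup $H$, are examples. For edges $x,y$, an affine subset of $G(x,y)$ is a local product both in $G(x^-,y^-)$ and in $G(x^+,y^+)$.

\begin{proposition}\label{local}
Every local product $\Sigma$ in $G(v,w)$ is separable in $G$. If $x,y$ are edges with $x^+=v$ and $y^+=w$, then $\Sigma\cap G(x,y)$ is affine, and its closure is $\ov\Sigma\cap\ov{G(x,y)}$.
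\end{proposition}

The proof occupies this section.

\subsection{Projection to a cusp}

\begin{lemma}\label{cusp}
Let $\Gamma$ be a torsion-free nonuniform lattice in $\mathrm{Isom}^+(\mathbf H^d)$, where $d=2$ or $3$, and let $P$ be a maximal parabolic subgroup. Let $A_1,\dots,A_r$ be geometrically finite subgroups and $g_0,\dots,g_r\in\Gamma$. There are a finite set $\Omega\subset P$ and a finite family $\mathcal L$ of subgroups of $P$ with the following property. If
$$p=g_0a_1g_1\cdots a_rg_r\in P,\qquad a_i\in A_i,$$
and $u_i$ denotes the part of this product preceding $a_i$, then $p\in\Omega L_1\cdots L_r$ for some $L_i\in\mathcal L$ with $L_i\leq u_iA_iu_i^{-1}$.
\end{lemma}

\begin{proof}
Use the upper half-space model with $P$ fixing $\infty$, and identify $P$ with a lattice in $\mathbb R^{d-1}$. Let $\pi$ be the vertical projection to $\mathbb R^{d-1}$. Fix a point $o$ and a $\Gamma$-invariant family of open horoballs at the cusps, with disjoint closures and missing $\Gamma o$. We may assume that the horoball $B$ at $\infty$ is the region of height greater than $1$. Geometric finiteness of $A_i$ gives the following property (relative quasiconvexity, see \cite[Corollary 1.6]{Hr}): on any geodesic segment with endpoints in $A_io$, the points outside the horoballs lie uniformly close to $A_io$.

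Write $\approx$ for equality up to an error bounded independently of $a_1,\dots,a_r$. Points outside $B$ at bounded hyperbolic distance have projections at bounded distance. A geodesic segment missing $B$ has a projection of diameter at most $2$. The first fact gives
$$p=\pi(po)-\pi(o)\approx\sum_i\delta_i,\qquad \delta_i=\pi(u_ia_io)-\pi(u_io).$$
If the segment $[u_io,u_ia_io]$ misses $B$, then $\delta_i\approx0$, and we take $L_i$ trivial.

Otherwise the segment enters and leaves $B$ at points $\xi,\xi'\in\partial B$, and $\delta_i\approx\pi(\xi')-\pi(\xi)$. These points are uniformly close to points $u_ibo$ and $u_ib'o$ with $b,b'\in A_i$. They are also uniformly close to points $\lambda o$ and $\lambda'o$ with $\lambda,\lambda'\in P$. So $u_ib=\lambda f$ and $u_ib'=\lambda'f'$ with $f,f'$ in a fixed finite subset of $\Gamma$, and
$$\delta_i\approx\lambda^{-1}\lambda'\in P\cap fA_if'^{-1}.$$
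The last set is a coset of $L_i=P\cap fA_if^{-1}=P\cap u_iA_iu_i^{-1}$, and only finitely many such cosets occur. Thus $p$ lies within bounded distance of $L_1+\dots+L_r$, as required.
\end{proof}

\subsection{Intersections with an edge group}
Separability of $\Sigma$ follows from Theorem \ref{known}, since $G_v$ is closed in $G$ and carries its full profinite topology. For the other assertions, we translate and assume that $\Sigma=A_1\cdots A_rg\subset G_v$ and that $G(x,y)$ is the edge group $P=G_x$.

Let $\zeta\in\ov\Sigma\cap\ov P$. For $P'\leq P$ of finite index, choose $p\in P$ with $\zeta\in p\ov{P'}$. Then $p\in\ov{\Sigma P'}$. Since $\Sigma P'$ is a local product, $p\in\Sigma P'$, so $\Sigma$ meets $pP'$. This proves $\zeta\in\ov{\Sigma\cap P}$. It remains to show that $\Sigma\cap P$ is affine.

If $v$ is hyperbolic and some $A_i$ is a fiber subgroup, then $A_1\cdots A_r$ is a subgroup, and the claim is clear.

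If $v$ is hyperbolic and all the $A_i$ are geometrically finite, apply Lemma \ref{cusp} to $p\in\Sigma\cap P$. Left multiplication of $p$ by an element of $L_i$ can be achieved by changing $a_i$ within $A_i$. Doing this for $i=r,r-1,\dots,1$ in turn shows that $L_1\cdots L_rp\subset\Sigma\cap P$. Only finitely many such cosets occur, and they cover $\Sigma\cap P$.

If $v$ is Seifert, write $G_v=\Gamma\times\Z$ and $P=\langle c\rangle\times\Z$. Consider the words which consist of a word in the generators of $A_1$ and their inverses, then one for $A_2$, and so on, followed by $gc^k(c^{-1})^l$ with $k,l\geq0$. We use different letters for the different blocks. These words form a regular language. Those with trivial image in the free group $\Gamma$ form a context-free language. By Parikh's theorem \cite{Pa}, their letter-count vectors form a \emph{semilinear} set, that is, a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_s$. For such a word, the prefix ending at $g$ represents an element $(c^{l-k},t)$ of $\Sigma\cap P$, where $t$ is a linear function of the letter counts. Every element of $\Sigma\cap P$ arises in this way, so $\Sigma\cap P$ is semilinear. It is also closed in $P$, and the closure of $\mathbb Np$ contains $\Z p$. Hence it is affine, and Proposition \ref{local} is proved.

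\section{The spirality character of a pair}\label{Sec-pair}

We now attach a character to a pair of supported subgroups $(H,U)$ and $(K,W)$, and call the pair aspiral when the character is trivial (Definition \ref{pairDef}). The goal of the section is the following.

\begin{proposition}\label{pair}
The pair $(H,U),(K,W)$ is aspiral in each of these cases:
\begin{enumerate}
\item $U$ is a single vertex;
\item $H$ acts freely on $U$;
\item $H$ is one-ended, fixes no vertex, and $U$ is its minimal subtree.
\end{enumerate}
\end{proposition}

\subsection{Shift elements}
Let $(H,U)$ be a supported subgroup and $v$ a vertex of $U$. If $v$ is Seifert, a \emph{shift element} at $v$ is any nontrivial central element $t_v\in G_v$, and we put $t_x=t_v$ for the edges with $x^-=v$. If $H_v$ is a fiber subgroup, a shift element is any $t_v\in G_v\setminus H_v$ such that $H_vt_v$ meets $G_x$ for all edges with $x^-=v$. We then take $t_x\in H_vt_v\cap G_x$, which is unique modulo $H_x$. Such a $t_v$ exists, since the edge groups at $v$ form finitely many conjugacy classes and have nontrivial images in $G_v/H_v$. Other vertices have no shift elements.

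In both cases $t_v$ normalizes $H_v$, and its nonzero powers are again shift elements. Call $v$ \emph{horizontal} for $H$ if it has a shift element with no nonzero power in $H_v$. The next lemma is the form in which we use aspirality of a single subgroup; compare \cite[Lemma 5.3]{Liu}.

\begin{lemma}\label{weights}
Shift elements can be chosen at the horizontal vertices of $U$, equivariantly under $H$ modulo the groups $H_v$, so that
$$t_x\equiv t_{\check x}^{\pm1}\pmod{H_x}$$
for every edge $x$ of $U$ with $H_x\neq1$ and with both endpoints horizontal.
\end{lemma}

\begin{proof}
Start with any equivariant choice. For an edge $x$ as in the statement, $t_x$ has infinite order modulo $H_x$, so $P_x=H_x\langle t_x\rangle$ has finite index in $G_x$. Choose $N'$ with $N'\cap G_x\leq P_x$ for representatives $x$ of the finitely many $H$-orbits of such edges. By Lemma \ref{efficient}, for small $N\leq N'$ the subgroup $G'=HN$ satisfies
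$$G'\cap G_x\subset H_xN'\cap G_x\subset P_x.$$
Let $m_v$ be the least positive integer with $t_v^{m_v}\in G'$. For $v=x^-$ we have $t_x^j\in H_vt_v^j$, so $t_x^j\in G'$ if and only if $m_v$ divides $j$. Therefore $t_x^{m_v}$ generates the infinite cyclic group $(G'\cap G_x)/H_x$. The same holds for $\check x$, so the elements $t_v^{m_v}$ are as required.
\end{proof}

\subsection{The fiber product}
Consider the triples $(x,g,y)$ where $x$ is a cell of $U$, $y$ is a cell of $W$, and $g\in G(x,y)$. The group $H\times K$ acts on them by $(h,k)(x,g,y)=(hx,hgk^{-1},ky)$. The orbits $[x,g,y]$ are the cells of a graph $X$, the \emph{fiber product}, with $[x,g,y]^\pm=[x^\pm,g,y^\pm]$. The double coset $HgK$ is constant on each component of $X$.

The \emph{type} of $[x,g,y]$ is the pair of orbits $(Hx,Ky)$. There are finitely many types, and the cells of the type of $(x,y)$ form the set $H_x\backslash G(x,y)/K_y$. When $x,y$ are edges, this set is a torsor over the abelian group $G_x/(H_x\cdot gK_yg^{-1})$, which does not depend on $g\in G(x,y)$. Reversal identifies the torsors of $(x,y)$ and $(\check x,\check y)$.

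For each vertex type, represented by $(v,w)$, we choose a permutation $\tau$ of the vertices of that type and of the edges issuing from them. We call it the \emph{shift}. If $H$ has shift elements at $v$, choose one and put
$$\tau[v,g,w]=[v,t_vg,w],\qquad\tau[x,g,y]=[x,t_xg,y]\quad(x^-=v,\ y^-=w).$$
If $H$ has none but $K$ has one at $w$, use right multiplication by $t_w$ and $t_y$ instead. Otherwise let $\tau$ be the identity. In all cases $\tau$ commutes with taking initial vertices. It acts on the torsor containing an edge $e$ by a translation $u(e)$, which depends only on the type of $e$. Any two choices of $\tau$ have a common nonzero power.

Call an oriented edge of $X$ \emph{linked} if some other oriented edge has the same initial vertex.

\begin{lemma}\label{linked}
The linked edges form finitely many $\tau$-orbits.
\end{lemma}

\begin{proof}
The set of linked edges is invariant. Fix a vertex type $(v,w)$. If $H_v$ or $K_w$ is a fiber subgroup, each torsor of edges issuing from this type is already a finite union of $\tau$-orbits. So assume that $v$ is Seifert, or that $H_v$ and $K_w$ are geometrically finite.

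Let $e=[x,g,y]$ and $e'=[x',g',y']$ be distinct edges with the same initial vertex. We take $(x,y)$ and $(x',y')$ from a finite set of representatives of types, issuing from $(v,w)$. Then $g=ag'b$ with $a\in H_v$ and $b\in K_w$. We have $ax'\neq x$, since otherwise $(a,b^{-1})$ would carry $(x',g',y')$ to $(x,g,y)$.

Fix $g_0\in G(x,y)$ and $g_0'\in G(x',y')$ once and for all, and write $g=pg_0$ and $g'=p'g_0'$. Then $p\in G_x$, $p'\in G_{x'}$, and
$$p=a\cdot p'\cdot(g_0'bg_0'^{-1})\cdot g_0'g_0^{-1}.$$
Apply Lemma \ref{cusp} with $P=G_x$ and the subgroups $H_v$, $G_{x'}$, $g_0'K_wg_0'^{-1}$, working modulo the center if $v$ is Seifert. We obtain $L_1\leq H_x$, $L_2\leq G_x\cap G_{ax'}$ and $L_3\leq gK_yg^{-1}$. The group $L_2$ is trivial because $ax'\ne x$. Thus $e$ ranges over a finite set in the hyperbolic case, and over finitely many orbits of the center in the Seifert case.
\end{proof}

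\subsection{The character}
Call a vertex of $X$ \emph{mobile} if its $\tau$-orbit is infinite. If $e^-$ is mobile, then $u(e)$ has infinite order. Call an edge $e$ \emph{matched} if both endpoints are mobile and $u(e),u(\check e)$ are linearly dependent over $\Q$. For a matched edge put $s(e)=|u(\check e)/u(e)|$, a positive rational number. Let $\Phi(H,K)$ be the finite graph whose vertices are the vertex types and whose edges are the types of matched edges. Then $s$ is a multiplicative $1$-cocycle on $\Phi(H,K)$, and changing the shifts changes it by a coboundary.

\begin{definition}\label{pairDef}
The \emph{spirality character of the pair} is the induced homomorphism $s\colon H_1(\Phi(H,K);\Z)\to\Q_{>0}^\times$. The pair is \emph{aspiral} if it is trivial.
\end{definition}

If the pair is aspiral, we can pass to powers of the shifts so that $s(e)=1$ for all matched edges, and then to a common power that kills torsion. Hence the pair is aspiral if and only if the shifts can be chosen with
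\begin{equation}\label{balanced}
u(e)=\pm u(\check e)\quad\text{for every matched edge }e.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pair}]
In case (1), $X$ has no edges.

In case (2), every $H_v$ is trivial, so $[v,g,w]$ is mobile only if $w$ is horizontal for $K$. At such types use the shift elements that Lemma \ref{weights} gives for $K$. At a Seifert vertex this means taking $t_v=gt_wg^{-1}$. Let $e=[x,g,y]$ have mobile endpoints. If $K_y\neq1$, then $u(e)=\pm u(\check e)$. If $K_y=1$, then neither endpoint of $y$ carries a fiber subgroup of $K$, so both are Seifert. Then $u(e),u(\check e)$ are independent in $G_x$, and $e$ is not matched. So \eqref{balanced} holds.

In case (3), $H$ does not split over the trivial group, so $H_x\neq1$ for every edge $x$ of $U$. We claim that if $[v,g,w]$ is mobile, then $v$ is horizontal for $H$. Granting this, the shift elements that Lemma \ref{weights} gives for $H$ satisfy \eqref{balanced}.

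The claim is clear when $H$ has a shift element at $v$. Otherwise $H_v$ is geometrically finite, and mobility forces $B=gK_wg^{-1}$ to be a fiber subgroup with $H_v\backslash G_v/B$ infinite. Since $G_v/B\cong\Z$, this gives $H_v\leq B$. The index is infinite, as $B$ is geometrically infinite. So $H_v$ corresponds to a noncompact cover of the fiber surface. The $H_v$-orbits of edges of $U$ at $v$ correspond to distinct compact boundary components of this cover. For suitable orbit representatives $x_1,\dots,x_r$, where $r\ge1$, it follows that
$$H_v=H_{x_1}*A',\qquad A'=H_{x_2}*\dots*H_{x_r}*F,$$
with $F$ free. If $A'\neq1$, this decomposition refines the splitting of $H$ and yields a nontrivial splitting over the trivial group. If $A'=1$, then $v$ has valence one in $U$, against minimality. Both are impossible, which proves the claim.
\end{proof}

\section{Connectivity of the fiber product}\label{Sec-conn}

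Let $X$ be the fiber product of $(H,U)$ and $(K,W)$. Its set $E$ of unoriented edges is a finite union of torsors. Let $R\subset E\times E$ be the relation of lying in the same component of $X$. We show that for an aspiral pair this relation is visible in finite quotients.

\begin{proposition}\label{conn}
If the pair is aspiral, then $R$ is affine, and $\ov R$ is an intersection of open equivalence relations on $\widehat E$.
\end{proposition}

The conclusion is symmetric in $H$ and $K$, since $g\mapsto g^{-1}$ identifies the two fiber products.

\subsection{Stars and lines}
Choose shifts satisfying \eqref{balanced}. The relation $R$ is generated by the pairs of linked edges with a common initial vertex. By Lemma \ref{linked}, only finitely many non-mobile vertices are initial vertices of linked edges. The edges issuing from any one of them form an affine subset of $E$, which we call a \emph{star}.

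The $\tau$-orbit of a linked edge $e$ with $e^-$ mobile gives a subset $e+\Z u(e)$ of $E$, which we call a \emph{line}. There are finitely many lines, and each is a copy of $\Z$ with a well-defined metric. If $e'$ is another edge with the same initial vertex as $e$, then $\tau^ke$ and $\tau^ke'$ share their initial vertex for all $k$. These pairs form the graph of an isometry between two lines. Thus $R$ is generated by the stars and by a family of isometries between lines.

Two distinct lines can meet only if they are the orbits of $e$ and $\check e$ for an edge $e$ with both endpoints mobile. By \eqref{balanced}, $e$ is then not matched. So the lines have independent directions and meet in a single point, which we call a \emph{crossing}. Let $\Lambda$ be the disjoint union of the distinct lines. The natural map $j\colon\Lambda\to E$ is injective except over the finitely many crossings.

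Let $\sim$ be the equivalence relation on $\Lambda$ generated by our isometries. The composite isometries from a line to itself form a subgroup $\Delta$ of the infinite dihedral group. Those from one line to another, if there are any, form a coset of such a subgroup. Either $\Delta$ has order at most two, or it contains a nontrivial translation. In both cases $\sim$ is affine. Moreover, the quotient $\Lambda^*$ of $\widehat\Lambda$ by the closure of $\sim$ is a finite disjoint union of finite sets and of quotients of $\widehat\Z$ by groups of order at most two. So $\Lambda^*$ is a profinite space.

Let $R'\subset R$ be the union of $(j\times j)(\sim)$ with the diagonal. It is affine and symmetric. If $Z$ is a star or a single crossing, then $R'(Z)$ is affine and lies in one $R$-class. Uniting those sets $R'(Z)$ that lie in the same class, we get disjoint affine sets $Y_1,\dots,Y_k$, with union $Y$. A composite of two $R'$-steps is an $R'$-step unless the middle point is a crossing. It follows that $R'(Y_i)=Y_i$ for each $i$, and that $R'$ is transitive on $E\setminus Y$. Therefore
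\begin{equation}\label{Rformula}
R=R'\cup\bigcup_iY_i\times Y_i,
\end{equation}
because the right side is an equivalence relation which is contained in $R$ and contains its generators. In particular, $R$ is affine.

\subsection{The completion}
Closure commutes with composition of affine relations, so $\ov R$ is an equivalence relation. We must show that the compact Hausdorff space $\widehat E/\ov R$ is profinite.

We use the following observation. Let $\rho$ be a closed equivalence relation on a profinite space $\Omega$, which is equality outside a closed saturated subset $Z$. If $Z/\rho$ is profinite, then so is $\Omega/\rho$. Indeed, locally constant invariant functions on $Z$ extend to such functions on $\Omega$, and each point outside $Z$ has arbitrarily small clopen neighborhoods missing $Z$.

By the calculus of affine sets, the $\ov{Y_i}$ are disjoint and $\ov{R'}$-invariant, and the extension $\hat\jmath\colon\widehat\Lambda\to\widehat E$ of $j$ is still injective except over the crossings. Taking closures in \eqref{Rformula}, we see that $\hat\jmath(\widehat\Lambda)/\ov R$ is obtained from $\Lambda^*$ by collapsing finitely many disjoint closed sets to points. It is profinite by the observation. Put $Z=\hat\jmath(\widehat\Lambda)\cup\ov Y$. Then $Z/\ov R$ has only finitely many additional points, so it is profinite too. Outside $Z$ the relation $\ov R$ is equality. A second use of the observation finishes the proof of Proposition \ref{conn}.

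\subsection{Approximate adjacency}
Fix finite sets of edges of $U$ and of $W$.

\begin{lemma}\label{approx}
Let $\Theta\supset R$ be an open equivalence relation on $\widehat E$. The following holds for small $N$. If $[x,g,y]$ and $[x',g',y']$ are edges of $X$, with $x,x',y,y'$ in the fixed finite sets, and
$$g\in H(x^+,x'^-)\,g'\,K(y'^-,y^+)\,N,$$
then the two edges are $\Theta$-equivalent.
\end{lemma}

\begin{proof}
Each $G(x,y)$ is a finite union of cosets $C$, each of which maps into a single $\Theta$-class. For such cosets $C\subset G(x,y)$ and $C'\subset G(x',y')$, the set
$$C^{-1}H(x^+,x'^-)\,C'\,K(y'^-,y^+)$$
is a local product, hence separable. If it contains $1$, then an edge from $C$ and an edge from $C'$ share a vertex, so $C$ and $C'$ map into the same $\Theta$-class. Otherwise it is disjoint from small $N$. There are finitely many pairs $C,C'$.
\end{proof}

\section{Separability of products}\label{Sec-proof}

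This section proves the general criterion, and then derives the results of the introduction.

\begin{theorem}\label{criterion}
Let $(H_1,U_1),\dots,(H_n,U_n)$ be supported subgroups. Suppose that for all $i\neq j$, the $i$-th and the $j$-th form an aspiral pair in at least one order. Then $H_1\cdots H_n$ is separable.
\end{theorem}

\subsection{Cancellation diagrams}\label{Subsec-polygon}
Let $g\in G$ lie in the closure of $H_1\cdots H_n$. We must show that $g\in H_1\cdots H_n$.

The trivial group, supported on any finite subtree, forms an aspiral pair with every supported subgroup, by Proposition \ref{pair}. Inserting such factors and renumbering, we may assume that there are vertices $v_0,\dots,v_n$ with $v_{i-1},v_i\in U_i$ and $gv_n=v_0$. Fix a finite set $D_i$ of representatives of the $H_i$-orbits of edges of $U_i$, closed under reversal.

\medskip\noindent\textbf{Step 1. A polygon in a quotient tree.}
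Let $N'$ be given. Take $N\leq N'$ so small that Lemma \ref{efficient} applies to each $H_i$ and each pair of vertices chosen among $v_0,\dots,v_n$ and the endpoints of edges in $D_1,\dots,D_n$.

Let $\tilde N\leq N$ be the normal subgroup of $G$ generated by all the groups $N\cap G_v$. Since $\tilde N$ is generated by elliptic elements, $T_N=\tilde N\backslash T$ is a tree. The group $G/\tilde N$ acts on it cocompactly with finite stabilizers, so it is virtually free. By Theorem \ref{known}, the image of $H_1\cdots H_n$ in $G/\tilde N$ is closed. Hence there are $h_i\in H_i$ with
$$h_1\cdots h_n\equiv g\pmod{\tilde N}.$$

Put $w_0=1$ and $w_i=h_1\cdots h_i$. The \emph{$i$-th corner} is the image of $w_iv_i$ in $T_N$. The \emph{$i$-th side} is the geodesic from corner $i-1$ to corner $i$; it lies in the image of $w_{i-1}U_i$. The sides form a closed path, since $gv_n=v_0$.

List the corners and the edges of this path in order, and call them \emph{stations}. Give each station $\sigma$ a \emph{frame} $\varphi(\sigma)\in G$ and a \emph{label} $x(\sigma)$ such that $\varphi(\sigma)x(\sigma)$ projects to $\sigma$. For corner $i$ take $w_i$ and $v_i$. For an edge of side $i$ take a frame in $w_{i-1}H_i$ and a label in $D_i$. If $\sigma,\sigma'$ are consecutive stations on side $i$, then $\varphi(\sigma)^{-1}\varphi(\sigma')$ lies in $H_i\cap NG(x(\sigma)^+,x(\sigma')^-)$. By the choice of $N$,
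\begin{equation}\label{step}
\varphi(\sigma)^{-1}\varphi(\sigma')\in H_i\big(x(\sigma)^+,x(\sigma')^-\big)\,N'.
\end{equation}

\medskip\noindent\textbf{Step 2. Arcs and bands.}
A closed path in a tree reduces to a point by successive deletion of backtracks. This pairs each edge $\varepsilon$ of the path with an occurrence $\varepsilon'$ of its reverse, and the pairs are nested like parentheses. Call such a pair $\alpha=(\varepsilon,\varepsilon')$, with $\varepsilon$ preceding $\varepsilon'$, an \emph{arc}. The sides are geodesics, so $\varepsilon$ and $\varepsilon'$ lie on sides $i<j$. Let $x_\alpha\in D_i$ be the label of $\varepsilon$, and let $y_\alpha\in D_j$ be the reverse of the label of $\varepsilon'$. We can choose
$$z_\alpha\in G(x_\alpha,y_\alpha)\quad\text{with}\quad z_\alpha\equiv\varphi(\varepsilon)^{-1}\varphi(\varepsilon')\pmod N.$$

The \emph{children} of $\alpha$ are the maximal arcs $\beta_1,\dots,\beta_r$ strictly inside it, listed in order. The stations between $\varepsilon$ and $\varepsilon'$ that are not spanned by a child are corners. Multiplying the relations \eqref{step}, we get
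\begin{equation}\label{region}
z_\alpha\in\Sigma_0\,z_{\beta_1}\,\Sigma_1\cdots z_{\beta_r}\,\Sigma_r\,N',
\end{equation}
where each $\Sigma_l$ is a product of sets $H_k(\cdot,\cdot)$, one for each side met in the corresponding gap. The vertices in these factors match up. Thus, if each $z_{\beta_l}$ is replaced by an affine subset of $G(x_{\beta_l},y_{\beta_l})$ and $N'$ is omitted, the right side becomes a local product in $G(x_\alpha^+,y_\alpha^+)$. In the same way, if $\beta_1,\dots,\beta_r$ are the maximal arcs of the whole path, then
\begin{equation}\label{top}
g\in\Sigma_0\,z_{\beta_1}\,\Sigma_1\cdots z_{\beta_r}\,\Sigma_r\,N',
\end{equation}
and the corresponding local products lie in $G(v_0,v_n)$.

The arcs from side $i$ to side $j$ form the \emph{band} $(i,j)$. They are totally ordered by nesting, and any arc nested between two of them belongs to the band. If $\alpha$ is not innermost in its band, the next arc $\beta$ of the band is its only child, because another child would have both ends on one side. In that case \eqref{region} reads
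\begin{equation}\label{band}
z_\alpha\in H_i(x_\alpha^+,x_\beta^-)\,z_\beta\,H_j(y_\beta^-,y_\alpha^+)\,N'.
\end{equation}
If $\alpha$ is innermost in the band $(i,j)$, its children are the outermost arcs of bands $(i',j')$ with $i\leq i'<j'\leq j$ and $j'-i'<j-i$. The maximal arcs of the whole path are also outermost in their bands.

\medskip\noindent\textbf{Step 3. Passing to the limit.}
Let $N'$ run through a cofinal decreasing sequence. There are finitely many possibilities for the set of nonempty bands, their nesting, and the labels of their innermost and outermost arcs. Pass to a subsequence on which these data are constant. Then the sets $\Sigma_l$ are constant in \eqref{top}, and in \eqref{region} for innermost arcs. By compactness we may also assume that the elements $z_\alpha$ of the innermost and outermost arcs of each band $(i,j)$ converge in $\widehat G$, to limits $\zeta_{ij}^{\mathrm{in}}$ and $\zeta_{ij}^{\mathrm{out}}$.

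We claim that each of these two limits lies in the closure of an affine set
$$C\subset G(x_\alpha,y_\alpha)\cap H_iH_{i+1}\cdots H_j,$$
where $\alpha$ is the arc in question. We use induction on $j-i$.

For the innermost arc $\alpha$, the inductive hypothesis provides affine sets $C_1,\dots,C_r$ for its children. The set $\Sigma=\Sigma_0C_1\Sigma_1\cdots C_r\Sigma_r$ is a local product in $G(x_\alpha^+,y_\alpha^+)$, and it is contained in $H_i\cdots H_j$. By \eqref{region}, $\zeta_{ij}^{\mathrm{in}}$ lies in $\ov\Sigma$, and it also lies in $\ov{G(x_\alpha,y_\alpha)}$. By Proposition \ref{local}, $C^{\mathrm{in}}=\Sigma\cap G(x_\alpha,y_\alpha)$ is as claimed.

For the outermost arc, let $E$ and $R$ refer to the fiber product of $(H_i,U_i)$ and $(H_j,U_j)$. Every arc $\alpha$ of the band gives an edge $[x_\alpha,z_\alpha,y_\alpha]\in E$. Let $\Theta\supset\ov R$ be an open equivalence relation. By \eqref{band} and Lemma \ref{approx}, once $N'$ is small all these edges are $\Theta$-equivalent, however many arcs the band contains. So the images of $\zeta_{ij}^{\mathrm{in}}$ and $\zeta_{ij}^{\mathrm{out}}$ in $\widehat E$ are $\Theta$-equivalent. By Proposition \ref{conn}, they are $\ov R$-equivalent.

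Let $q_{\mathrm{in}}$ and $q_{\mathrm{out}}$ be the affine maps to $E$ from the sets $G(x_\alpha,y_\alpha)$ of the innermost and outermost arcs. Since $R$ is affine, the set
$$C^{\mathrm{out}}=q_{\mathrm{out}}^{-1}\big(R(q_{\mathrm{in}}(C^{\mathrm{in}}))\big)$$
is affine, and its closure contains $\zeta_{ij}^{\mathrm{out}}$. Double cosets are constant on components of the fiber product, so $C^{\mathrm{out}}\subset H_iC^{\mathrm{in}}H_j\subset H_i\cdots H_j$. This proves the claim.

\medskip\noindent\textbf{Step 4. Conclusion.}
Apply the claim to the maximal arcs in \eqref{top}. It shows that $g$ lies in the closure of a local product $\Sigma_0C_1\Sigma_1\cdots C_r\Sigma_r$ contained in $H_1\cdots H_n$. Local products are separable, so $g\in H_1\cdots H_n$. Theorem \ref{criterion} is proved.

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{products}]
The factors are separable by Theorem \ref{Sun}. After the passages to finite covers described in Section \ref{Sec-prelim}, $M$ is as in Subsection \ref{Subsec-JSJ} and all vertex groups of the factors are standard. Support each $H_i$ on a fixed vertex if it has one, and on its minimal subtree otherwise. With at most one exception, each factor then fixes a vertex, or is infinite cyclic and acts freely on its axis, or is one-ended. Proposition \ref{pair} shows that Theorem \ref{criterion} applies.
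\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H_i=\pi_1(S_i)$. By \cite[Theorem 1.1]{Liu} and \cite{PW2}, each of (1) and (2) is equivalent to the separability of all the $H_i$.

Suppose that the $H_i$ are separable. If $M$ is non-geometric, (3) follows from Theorem \ref{products}, since the $H_i$ are one-ended. If $M$ is hyperbolic, or Seifert with hyperbolic base, it follows from Theorem \ref{known}. Otherwise $M$ is Euclidean, Nil or Sol, and each $S_i$ is a virtual fiber. By Subsection \ref{Subsec-sep} we may then assume that the first factor is normal with quotient $\Z$. The product is the preimage of a subgroup of $\Z$, hence separable.

Assume (3). The vertices of the crossing graph of the universal cover are the translates $g\tilde S_i$, indexed by the cosets $gH_i$. Each $H_i$ acts cocompactly on $\tilde S_i$, so the elements $g$ for which $g\tilde S_j$ meets $\tilde S_i$ form finitely many double cosets $H_ifH_j$. Hence the set $B$ of those $g$ for which $g\tilde S_j$ is at distance at most $r$ from $\tilde S_i$ is a finite union of sets $H_{i_0}f_1H_{i_1}\cdots f_kH_{i_k}$. By (3), $B$ is separable. If $g\notin B$, choose $N$ with $Ng\cap B=\emptyset$. The crossing graph of the cover corresponding to $N$ is the quotient by $N$ of that of the universal cover. There the images of $\tilde S_i$ and $g\tilde S_j$ are at distance greater than $r$, which proves (4).

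Finally, (4) with $r=0$ says that each $H_i$ is separable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
Take a finite presentation of $\pi_1(M)$ and finite generating sets of the factors. Given a word, search in parallel for a proof that it represents an element of the product, and for a finite quotient in which its image lies outside the image of the product. By separability, exactly one search succeeds.
\end{proof}

\section{An example}\label{Sec-example}

We prove Proposition \ref{example} by constructing a pair whose fiber product transports the parameter $l$ to both $2l$ and $2l+1$; compare \cite{Kaz}. Let
$$G=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle=G_v*_{G_e}G_w,$$
where $G_v=\langle b\rangle\times F(a,c)$, $G_w=\langle c\rangle\times F(b,d)$ and $G_e=\langle b,c\rangle$. This is the JSJ splitting of a graph manifold $M$ made of two copies of the product of a pair of pants with a circle. Put $c_j=a^jca^{-j}$, and for $i=0,1$ put
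$$\sigma_i=bc_{2i}^{-1},\qquad\kappa_i=b^2c_{2i+1}^{-1},\qquad\gamma_i=a^{2i}da^{-2i-1}.$$
Define
$$H=\langle\sigma_0,\sigma_1,\gamma_0,\gamma_1\rangle,\qquad K=\langle\kappa_0,\kappa_1,\gamma_0,\gamma_1b\rangle.$$
Since $c_{2i}\gamma_i=\gamma_ic_{2i+1}$, we have for all $l\in\Z$
\begin{equation}\label{rule}
b^l\cdot(\gamma_ib^i)\kappa_i^l=\sigma_i^l\gamma_i\cdot b^{2l+i}.
\end{equation}
Thus $Hb^lK=Hb^{2l+i}K$, and $b^t\in HK$ for all $t\geq0$.

Let $U_0$ be the finite tree with edges $a^{2i}e$ and $a^{2i}de=\gamma_ia^{2i+1}e$, for $i=0,1$. Put $U=HU_0$ and $W=KU_0$. Form a graph of groups for $H$ with two loops of length two at $v$, with the group $A=\langle\sigma_0,\sigma_1\rangle$ at $v$, and with the group $\langle\sigma_i\rangle$ at $a^{2i}w$ and on $a^{2i}e$. The other two edge groups are trivial. For $K$, use $B=\langle\kappa_0,\kappa_1\rangle$ at $v$ and $\gamma_i\langle\kappa_i\rangle\gamma_i^{-1}$ at $a^{2i}w$ and on $a^{2i}de$, again with the other two edge groups trivial.

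Both graphs of groups immerse in the splitting of $G$. Indeed, the vertex groups inject into $F(a,c)$ or $F(b,d)$, and the $c_j$ are freely independent, so the edge stabilizers are as stated. The exponent sums of $a$ and $d$ distinguish the orbits of the listed edges. By \cite[Proposition 2.7]{Ba}, $H$ and $K$ are free of rank four, with Bass--Serre trees $U$ and $W$. In each quotient graph, the edges with nontrivial group contain no cycle. So $H$ and $K$ are aspiral, and separable by Theorem \ref{Sun}.

Now suppose that $h=b^tk$ with $h\in H$ and $k\in K$. We show that $t\geq0$ by induction on the distance from $v$ to $hv$. If $hv=v$, then $h\in A$ and $k\in B$. Projecting to $F(a,c)$ gives $h=k=1$, so $t=0$.

Otherwise, the geodesic from $v$ to $hv=b^tkv$ lies in $U\cap b^tW$. The element $b$ fixes all edges at $v$. So the edges of $U$ and $b^tW$ at $v$ are the $A$-translates and the $B$-translates, respectively, of the edges $a^je$ with $0\le j\le3$. By the independence of the $c_j$, the only common ones are the $a^je$ themselves. At the next vertex, the edges are as follows, where $l$ ranges over $\Z$:
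$$\begin{array}{c|c|c}
\text{vertex}&\text{edges of }U&\text{edges of }b^tW\\ \hline
a^{2i}w&a^{2i}\{e,\ b^lde\}&a^{2i}\{b^tde,\ b^tdb^{2l}d^{-1}e\}\\
a^{2i+1}w&a^{2i+1}\{d^{-1}e,\ d^{-1}b^lde\}&a^{2i+1}\{e,\ b^{t+2l-i}d^{-1}e\}
\end{array}$$

We compare exponent sums of $d$. From $a^{2i}w$, the geodesic must continue along $a^{2i}b^tde$ to the vertex $h_1v$, where $h_1=\sigma_i^t\gamma_i$. Put $t_1=2t+i$ in this case. From $a^{2i+1}w$, it must continue along $a^{2i+1}d^{-1}e$. This requires $t=2t_1+i$ for an integer $t_1$, and it leads to $h_1v$ with $h_1=(\sigma_i^{t_1}\gamma_i)^{-1}$.

In both cases \eqref{rule} gives $h_1^{-1}b^t\in b^{t_1}K$. So $h_1^{-1}h\in b^{t_1}K$, and $h_1^{-1}hv$ is closer to $v$ than $hv$ is. By induction $t_1\geq0$, and hence $t\geq0$.

We have shown that $HK\cap\langle b\rangle=\{b^t:t\geq0\}$. The double of $M$ is a closed graph manifold, and $G$ is a retract of its residually finite fundamental group. So $H$ and $K$ remain separable there. The elements $b^{m!-1}$ converge to $b^{-1}$, so $HK$ is not separable. Proposition \ref{example} follows.

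\section{Conclusions}\label{Sec-concl}

For essentially immersed subsurfaces, the spirality character is the only obstruction to separating products of any length. For general subgroups, a second obstruction can arise from a pair, even when each member is aspiral. We have shown that vanishing of the character of the pair is sufficient for separability, and we do not claim that it is necessary. Some questions remain.

\begin{question}
Can one describe the aspiral subgroups $H$ such that $HK$ is separable for every aspiral $K$?
\end{question}

\begin{question}
For possibly spiral surface subgroups, is the profinite closure of a product in $\pi_1(M)$ equal to the product of the closures?
\end{question}

\begin{question}
How does the degree of the cover in Theorem \ref{main}(4) depend on $r$ and on the two elevations?
\end{question}

\end{document}
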